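\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,stmaryrd}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spv}{Spv}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ini}{in}
\newcommand\A{{\mathbb A}}
\newcommand\C{{\mathbb C}}
\newcommand\F{{\mathbb F}}
\newcommand\G{{\mathbb G}}
\newcommand\K{{\mathbb K}}
\newcommand\N{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Sg{{\mathbb S}}
\newcommand\T{{\mathbb T}}
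\newcommand\Z{{\mathbb Z}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fq{{\mathfrak q}}
\newcommand{\nul}{\textup{null}}
\newcommand{\uns}{\textup{uns}}
\newcommand{\Funpm}{{\F_1^\pm}}

\title[The null space of a band scheme]{The null space of a band scheme:\\ points, separatedness and properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baker, Jin and Lorscheid attach to every band scheme a \emph{null space}, in which closed immersions become closed embeddings, and they suggest that it should characterize separated and proper morphisms. We determine all points of this space and decide to what extent the suggestion is correct.

In the first part, we classify the idylls with prime null set. They are the tropical extensions of subidylls of fields, of the Krasner hyperfield, of the sign hyperfield, and of one further signed idyll for each odd prime.

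In the second part, we show that the unsigned points satisfy analogues of Chevalley's theorems on extensions of places and on constructible sets.

In the third part, we prove valuative criteria for separatedness and properness over an arbitrary base. The projective line is not closed on the full null space, and we find exactly the bases over which it is universally closed.
\end{abstract}

\maketitle

\begin{small}\tableofcontents\end{small}

\section*{Introduction}

\subsection*{Motivation and summary}

Band schemes were introduced by Baker, Jin and Lorscheid \cite{BJL} as a common framework for $\F_1$-geometry, matroid theory and tropical geometry. The underlying space of a band scheme $X$ records its open subschemes, but not its closed ones. For this reason, \cite[Thm.~3.15]{BJL} constructs the \emph{null space} $X^\nul$, which is glued from spaces of prime null ideals, and shows that closed immersions induce closed embeddings of null spaces. The concluding result \cite[Thm.~3.21]{BJL} compares $X^\nul$ with the other spaces attached to $X$. It uses maps $X(F)\to X^\nul$, which exist when the null set of the idyll $F$ is prime.

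These theorems leave two questions open. The first is which idylls have a prime null set or, equivalently, what the points of $X^\nul$ are. The second is raised in \cite[Rem.~3.16]{BJL}: does the null space characterize separated and proper morphisms, in the way that congruence spaces are used for monoid schemes by Lorscheid and Ray \cite{LR}?

We answer both questions. Taken literally, the second has a negative answer, because $\PP^1\to\Spec\Funpm$ is not closed on null spaces. The failure is caused by an explicit class of points, which we call signed. Once they are removed, the statement about closed immersions in \cite[Thm.~3.15]{BJL} extends to a necessary and sufficient criterion for a quasi-compact morphism to be universally closed.

\subsection*{The results in more detail}

\subsubsection*{Points}
For $p=0$ or an odd prime $p$, let $\Sg_p=\{0,1,-1\}$ be the idyll in which a sum is null if it contains both signs or if its number of terms is a multiple of $p$. Thus $\Sg_0$ is the sign hyperfield. The following is Theorem \ref{thm: classification}.

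\begin{thm*}
The null set of an idyll is prime if and only if the idyll is a tropical extension of a subidyll of a field, of the Krasner hyperfield $\K$, or of some $\Sg_p$.
\end{thm*}

So a point of $X^\nul$ is a valuation together with a residue idyll from this list. We call the point \emph{signed} if the residue idyll is some $\Sg_p$. The other points form the \emph{unsigned null space} $X^\uns$. If $-1$ is a square on $X$, for instance over $\K$, over the tropical hyperfield $\T$ or over $\C$, then $X^\uns=X^\nul$.

\subsubsection*{Fibre products and constructible sets}
The unsigned null space behaves like the space underlying a usual scheme. The map $(X\times_ZY)^\uns\to X^\uns\times_{Z^\uns}Y^\uns$ is surjective, and finitely presented morphisms of affine band schemes preserve constructible sets (Theorem \ref{thm: chevalley}).

\subsubsection*{Valuative criteria}
For a totally ordered abelian group $\Lambda$, let $\T_\Lambda=\Lambda\cup\{0\}$ be the tropical hyperfield with unit group $\Lambda$, and let $\cO_\Lambda=\{a\in\T_\Lambda\mid a\leq1\}$. The following combines Theorems \ref{thm: closed} and \ref{thm: diagonal}.

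\begin{thm*}
Let $f:X\to Y$ be a morphism of band schemes, and consider the maps
\[
 X(\cO_\Lambda)\ \longrightarrow\ X(\T_\Lambda)\times_{Y(\T_\Lambda)}Y(\cO_\Lambda).
\]
\begin{enumerate}
\item If $f$ is quasi-compact, then all base changes of $f$ are closed on unsigned null spaces if and only if all these maps are surjective.
\item If $f$ is quasi-separated, then the diagonal is closed in $(X\times_YX)^\nul$ if and only if all these maps are injective.
\end{enumerate}
\end{thm*}

This leads to a notion of properness for which projective band schemes are proper. For band schemes that are covered by spectra of subbands of rings, it agrees with the properness of the associated usual scheme (Theorem \ref{thm: schemes}). For $X$ of finite presentation over $\Funpm$, it means that $X(\T)$ is a compact Hausdorff space (Theorem \ref{thm: fine}).

\subsubsection*{Optimality}
Theorem \ref{thm: projective} determines all $Y$ for which $\PP^n_Y\to Y$ is universally closed on the full null space. By Corollary \ref{cor: largest}, the unsigned null space is the largest subfunctor of the null space that contains the field-valued points and makes $\PP^1$ closed.

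In \cite{BJL}, a morphism is called separated if its diagonal is a closed immersion. This is stronger than the condition in (2), and the null spaces of $f$ and its base changes cannot detect it (Example \ref{ex: separated}). It holds precisely when the diagonal is affine and is closed in the null space obtained by forgetting all additive relations other than $1-1$ (Theorem \ref{thm: separated}).

\subsubsection*{Earlier work}
Tropical extensions were studied by Bowler and Su \cite{BS} for hyperfields and by Gunn \cite{Gunn} for idylls. Our classification resembles the theorem of \cite{BS} that stringent hyperfields are tropical extensions of fields, of $\K$ or of $\Sg_0$, but we assume no hyperaddition. Over $\K$, it is a counterpart of the description of prime congruences by monomial orders due to Jo\'o and Mincheva \cite{JM}. Proposition \ref{prop: lifting} adapts the valuation-theoretic argument behind the fundamental theorem of tropical geometry, cf.\ Bergman \cite{Ber} and Bieri and Groves \cite{BG}; versions of that theorem for tropical extensions are due to Maxwell and Smith \cite{MS}. The plan of Section \ref{sec: proper} follows usual scheme theory and \cite{LR}. Other aspects of band schemes have been developed in \cite{Ham,KMS}; we know of no earlier answer to either of the two questions above.

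\subsection*{Conventions}
We use the language of \cite{BJL}. A \emph{band} is a commutative monoid $B$ with an absorbing element $0$, equipped with an ideal $N_B$ of the semiring $B^+$ of formal sums of nonzero elements, such that each $a\in B$ has exactly one $-a\in B$ with $a+(-a)\in N_B$. The elements of $N_B$ are the \emph{null sums}. Morphisms preserve $0$, $1$, products and null sums. An \emph{idyll} is a nonzero band whose nonzero elements are units. A ring is a band whose null sums are the sums that vanish. In $B^+$ we put
\[
 \epsilon=-1\quad\text{and}\quad e=1+\epsilon,\qquad\text{so that}\qquad e\in N_B,\quad \epsilon e=e,\quad e^2=2e.
\]
Positive integer coefficients denote repeated formal sums.

The \emph{null kernel} of $\phi:B\to C$ is the preimage of $N_C$ in $B^+$. The null kernels are exactly the \emph{null ideals}, i.e.\ the ideals $I\supset N_B$ for which $a-c\in I$ and $c+h\in I$ imply $a+h\in I$, where $a,c\in B$ and $h\in B^+$. The sets $\phi^{-1}(0)$ are the \emph{$k$-ideals}. A \emph{subband} of $B$ is a submonoid $A$ containing $0$ and $\epsilon$, with null set $N_B\cap A^+$. An \emph{embedding} is an isomorphism onto a subband. We write $\fm_B=B-B^\times$, and $\Gamma U$ for the band of sections on an open $U$. We need the following facts from \cite[Sections 1 and 2]{BJL}.
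\begin{itemize}
\item A morphism $B\to D$ factors through the subband $\phi(B)$ of $C$ if and only if its null kernel contains that of $\phi$.
\item A sum $h/s$ is null in $S^{-1}B$ if and only if $th\in N_B$ for some $t\in S$.
\item For $B\neq0$, the only closed point of $\Spec B$ is $\fm_B$, and a morphism $\Spec B\to X$ factors through every open that contains the image of this point. Affine opens of $\Spec B$ are principal.
\item Fibre products exist. They are covered by the spectra of pushouts $C\otimes_BD$, whose elements have the form $c\otimes d$.
\end{itemize}
Valuations are written multiplicatively, have arbitrary rank and may be trivial.

\section{Prime idylls}

\subsection{Definitions and examples}

\begin{df}
An idyll $F$ is \emph{prime} if $N_F$ is a prime ideal of $F^+=\N[F^\times]$.
\end{df}

\begin{ex}\label{ex: residue}
The following idylls are prime.
\begin{enumerate}
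\item Every subidyll of a field.
\item The Krasner hyperfield $\K=\{0,1\}$, with $N_\K=\N-\{1\}$.
\item For $p=0$ or an odd prime $p$, the idyll $\Sg_p=\{0,1,\epsilon\}$ with
\[
 N_{\Sg_p}\ =\ \{\,m+n\epsilon\mid mn\neq0\text{ or }m+n\in p\N\,\}.
\]
This set is an ideal. Its complement $\{n,\,n\epsilon\mid n\notin p\N\}$ is multiplicative and contains $1+1$.
\end{enumerate}
\end{ex}

\begin{df}
Let $k$ be an idyll and $1\to k^\times\to G\to\Lambda\to1$ an exact sequence of abelian groups, with $\Lambda$ totally ordered. Write $|\cdot|$ for the map $G\to\Lambda$, and put $|0|=0$. The \emph{initial form} $\ini(h)$ of a nonzero $h\in\N[G]$ is the sum of its terms of largest absolute value. Declare $h$ to be null if $u^{-1}\ini(h)\in N_k$ for a term $u$ of $\ini(h)$. We call $F=G\cup\{0\}$ a \emph{tropical extension of $k$}, with \emph{residue idyll} $k$ and \emph{value group} $\Lambda$.
\end{df}

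There is no cancellation in $\N[G]$. Hence $\ini(gh)=\ini(g)\ini(h)$, and $\ini(g+h)$ is one of $\ini(g)$, $\ini(h)$ and $\ini(g)+\ini(h)$. It follows that $F$ is an idyll, and that $F$ is prime if $k$ is. The tropical extension of $\K$ with value group $\Lambda$ is $\T_\Lambda$, in which a nonzero sum is null if its maximum occurs at least twice. For every $k$, the map $|\cdot|:F\to\T_\Lambda$ is a morphism.

\subsection{The classification}

\begin{lemma}\label{lemma: D}
Let $F$ be a prime idyll with null set $N$, and let $D=\{z\in F^\times\mid 1+ez\notin N\}$.
\begin{enumerate}
\item We have $DD\subset D$ and $\epsilon D=D$, and $1+ey\notin N$ for all $y\in\N[D]$.
\item Let $y\in\N[D]$, and let $x\in F^+$ have a term $u$ with $uD=D$. If $x+ey\in N$, then $x\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{y\in F^+\mid 1+ey\notin N\}$. Since $e\in N$, every subsum of an element of $\Sigma$ lies in $\Sigma$. If $y,y'\in\Sigma$, then
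\[
 1+e(y+y'+2yy')\ =\ (1+ey)(1+ey')\ \notin\ N,
\]
so $y+y'$ and $yy'$ lie in $\Sigma$. Together with $\epsilon e=e$, this proves (1). For (2), write $x=u+x'$. Then $x(1+eu^{-1}y)=(x+ey)+ex'u^{-1}y$ is null, whereas $1+eu^{-1}y$ is not null by (1).
\end{proof}

\begin{thm}\label{thm: classification}
An idyll is prime if and only if it is a tropical extension of one of the idylls in Example \ref{ex: residue}.
\end{thm}

\begin{proof}
We have seen that these tropical extensions are prime. Conversely, let $F$ be prime, with $N$ and $D$ as in Lemma \ref{lemma: D}. We will find a subgroup $U$ of $F^\times$ with $\epsilon\in U$ and $UD=D$, and a total order on $F^\times/U$. Up to a unit, a nonzero sum can then be written as $h=h_0+h_1$, where $0\neq h_0\in\N[U]$ and all terms of $h_1$ have absolute value less than $1$. We have to show that
\begin{equation}\label{eq: initial}
 h\in N\quad\Longleftrightarrow\quad h_0\in N,
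\end{equation}
and to identify the subidyll $k=U\cup\{0\}$.

\medskip\noindent
\emph{Case 1: $1+e\notin N$.} Here $D$ is a submonoid of $F^\times$ that contains $\epsilon$. Suppose that neither $z$ nor $z^{-1}$ lies in $D$. Then
\[
 (1+z)(1+e)\ =\ (1+ez)+z(1+ez^{-1})\ \in\ N.
\]
Hence $1+z\in N$ and $z=\epsilon\in D$, a contradiction. Thus $F^\times=D\cup D^{-1}$. We put $U=D\cap D^{-1}$ and order $F^\times/U$ so that $D=\{|z|\leq1\}$.

If $|z|<1$, then $z+e=z(1+ez^{-1})$ is null. So $y=h_1+ne$ is null, where $n$ is the number of terms of $h_1$. The identities
\[
 h_0+y\ =\ h+ne\qquad\text{and}\qquad h+\epsilon y\ =\ h_0+e(h_1+n)
\]
and Lemma \ref{lemma: D}(2) give the two implications of \eqref{eq: initial}.

Let $x,x'\in\N[U]$ be such that $x'$ and $x+x'$ are null. Then $x+ex'=(x+x')+\epsilon x'$ is null, and so is $x$ by Lemma \ref{lemma: D}(2). Therefore the ideal $\fq$ of $\Z[U]$ that consists of the differences of elements of $N_k$ satisfies $\fq\cap\N[U]=N_k$. The map $\N[U]\to\Z[U]/\fq$ is surjective because $e\in\fq$. As $N_k$ is prime, $\Z[U]/\fq$ is an integral domain. If $a,b\in U$ have the same image in it, then $a+\epsilon b\in N$, and so $a=b$. Thus $k$ is a subidyll of a field.

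\medskip\noindent
\emph{Case 2: $1+e\in N$.} Now $1\notin D$, so the sets $D$, $U=\{1,\epsilon\}$ and $D^{-1}$ are disjoint. Suppose that neither $z$ nor $z^{-1}$ lies in $D$. Then
\begin{align*}
 (1+z)^2(1+\epsilon z)^2\ &=\ (1+ez+\epsilon z^2)^2\\
 &=\ (1+ez)+z^4(1+ez^{-1})+2\epsilon z^2(1+e)+e(z+z^3)
\end{align*}
is null. Hence $1+z$ or $1+\epsilon z$ is null, i.e.\ $z\in U$. So $F^\times/U$ has a total order with $D=\{|z|<1\}$.

The sum $y=h_1(1+e)$ is null. This time \eqref{eq: initial} follows from Lemma \ref{lemma: D}(2) and
\[
 h_0+y\ =\ h+eh_1\qquad\text{and}\qquad h+\epsilon y\ =\ h_0+2eh_1.
\]

If $\epsilon=1$, then $1+1$ and $1+1+1$ are null, and $k=\K$. Assume that $\epsilon\neq1$. Let $x=m+n\epsilon$ with $m,n\geq1$, and write $x^r=m_r+n_r\epsilon$. Then $m_r\pm n_r=(m\pm n)^r$ as integers, so $n_r\leq m_r\leq2n_r$ for large even $r$. For such $r$,
\[
 x^r\ =\ (m_r-n_r)(1+e)+(2n_r-m_r)e
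\]
is null, and hence so is $x$. It remains to determine the prime ideal $N\cap\N$ of the semiring $\N$, which does not contain $2$. If it contained two prime numbers, it would contain all large integers, and so a power of $2$. Thus it is $0$ or $p\N$ for an odd prime $p$, and $k=\Sg_0$ or $k=\Sg_p$.
\end{proof}

\begin{df}
A prime idyll is of \emph{field type}, of \emph{Krasner type} or of \emph{type $\Sg_p$} according to its residue idyll. It is \emph{signed} in the last case, and \emph{unsigned} otherwise.
\end{df}

The type depends only on which sums of $1$'s and $\epsilon$'s are null. In particular, $F$ is of field type if and only if $1+e\notin N_F$, and it is signed if and only if $1+e\in N_F$ and $1+1\notin N_F$. The null set also determines the absolute value: for $a\in F$ and $b\in F^\times$,
\begin{equation}\label{eq: order}
 |a|\leq|b|\quad\Longleftrightarrow\quad
 \begin{cases} b+ea\notin N_F&\text{if $F$ is of field type,}\\ a+eb\in N_F&\text{otherwise.}\end{cases}
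\end{equation}
Consequently, embeddings of prime idylls preserve the type, and they induce embeddings of value groups and of residue idylls. Since value groups are torsion-free, $-1$ is not a square in a signed prime idyll.

\subsection{Valued fields}

Let $K$ be a valued field with valuation ring $\cO_K$ and maximal ideal $\fm_K$, and let $T$ be either $1+\fm_K$ or $\cO_K^\times$. Then $K/T=K^\times/T\cup\{0\}$ is a tropical extension of the residue field of $K$ in the first case, and of $\K$ in the second. For $a_1,\dotsc,a_n\in K^\times$, the image of $\sum a_i$ in $(K/T)^+$ is null if and only if
\begin{equation}\label{eq: null in K/T}
 \Big|\sum a_i\Big|<\max|a_i|,\qquad\text{respectively}\qquad \max|a_i|\text{ occurs at least twice}.
\end{equation}
In particular, $K\to K/T$ is a morphism of bands.

\begin{lemma}\label{lemma: lifting sums}
If the residue field of $K$ is infinite, then every null sum of $K/T$ is the image of a null sum of $K$.
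\end{lemma}

\begin{proof}
Choose representatives $a_1,\dotsc,a_n$ of the terms, with $|a_1|$ maximal. We may assume that $|\sum a_i|<|a_1|$. This is automatic for $T=1+\fm_K$. For $T=\cO_K^\times$ it can be achieved by multiplying the $a_i$ by units, since $0$ is a sum of $r$ nonzero elements of the residue field for every $r\geq2$. Now replace $a_1$ by $-(a_2+\dotsb+a_n)\in a_1(1+\fm_K)$.
\end{proof}

\begin{prop}\label{prop: amalgamation}
Let $F_0\to F_1$ and $F_0\to F_2$ be embeddings of unsigned prime idylls. Then there are embeddings of $F_1$ and $F_2$ into an idyll $K/T$ that agree on $F_0$, where $K$ has an algebraically closed residue field. In particular, every unsigned prime idyll embeds into such a $K/T$.
\end{prop}

\begin{proof}
Totally ordered abelian groups have the amalgamation property, so the three value groups embed compatibly into one totally ordered group $\Lambda$. For a field $\kappa$, let $K$ be the fraction field of the group algebra $\kappa[\Lambda]$, valued by the largest group element that occurs. It has residue field $\kappa$, and $K^\times/\cO_K^\times=\Lambda$ and $K^\times/(1+\fm_K)=\kappa^\times\times\Lambda$. In Krasner type, any algebraically closed $\kappa$ will do.

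In field type, let $k_i$ be the residue idyll of $F_i$, and let $\kappa_i$ be the fraction field of the domain constructed in the proof of Theorem \ref{thm: classification}. Then $\kappa_1$ and $\kappa_2$ are extensions of $\kappa_0$. Embed them over $\kappa_0$ into an algebraically closed field $\kappa$. Since $\kappa^\times$ is divisible, the inclusion of $k_0^\times$ extends to a homomorphism $c_0:F_0^\times\to\kappa^\times$. Since $F_0^\times\cap k_i^\times=k_0^\times$, there are for the same reason homomorphisms $c_i:F_i^\times\to\kappa^\times$ that extend both $c_0$ and the inclusion of $k_i^\times$. The maps $a\mapsto(c_i(a),|a|)$ are the required embeddings.
\end{proof}

\section{The null space}

\subsection{Points and their types}

For a band $B$, the space $\Null(B)$ consists of the null ideals that are prime ideals of $B^+$. The sets $U_h=\{P\mid h\notin P\}$ with $h\in B^+$ form a basis of its topology, and $U_g\cap U_h=U_{gh}$. Thus $Q$ is a specialization of $P$ if and only if $P\subset Q$.

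For $P\in\Null(B)$, inverting the nonzero elements of $B\!\sslash\!P$ gives a prime idyll $F_P$, and $P$ is the null kernel of $B\to F_P$. Any other morphism to an idyll $F$ with null kernel $P$ factors through an embedding $F_P\to F$. So the points of $\Null(B)$ are exactly the null kernels of morphisms from $B$ to the idylls in Theorem \ref{thm: classification}.

This description identifies $\Null(B[a^{-1}])$ with the open subspace $U_a$, and $\Null(B\!\sslash\!I)$ with the closed subspace $\{P\mid I\subset P\}$. Hence the spaces $\Null(\Gamma U)$, for the affine opens $U$ of a band scheme $X$, glue to a space $X^\nul$. It is functorial in $X$, it maps to $X$ by $P\mapsto P\cap\Gamma U$, and closed immersions induce closed embeddings. This is the space of \cite[Thm.~3.15]{BJL}. We denote a morphism and the induced map by the same letter.

Each $x\in X^\nul$ comes with a morphism $\Spec F_x\to X$, and we give $x$ the type of $F_x$. A morphism $f$ induces embeddings $F_{f(x)}\to F_x$, and so it preserves types.

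\begin{df}
The \emph{unsigned null space} of $X$ is the subspace $X^\uns$ of unsigned points of $X^\nul$.
\end{df}

\begin{ex}
The points of $\Null(\Funpm)$ are given by the morphisms to the prime fields, to the idylls $\Sg_p$ and to $\K$. The one given by $\Q$ is the generic point. If $B$ is a $\K$-algebra, then all points of $\Null(B)$ come from morphisms $|\cdot|:B\to\T_\Lambda$, and the topology is generated by the sets $U_{a+b+b}=\{|a|>|b|\}$.
\end{ex}

Each instance of the axioms of a prime null ideal involves only finitely many sums. So $\Null(B)$ is closed in $\{0,1\}^{B^+}$, from which it inherits a compact Hausdorff topology, the \emph{constructible topology}. Its clopen sets are the \emph{constructible sets}, i.e.\ the Boolean combinations of the $U_h$. Band morphisms induce continuous maps for this topology. The points of field type form a constructible set, and so do those of Krasner type.

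\begin{lemma}\label{lemma: closure}
Let $f:X\to Y$ be quasi-compact, and let $Z$ be a closed subset of $X^\nul$ or of $X^\uns$. Then every point in the closure of $f(Z)$ in $Y^\nul$ is a specialization of a point of $f(Z)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is affine. Then $X$ is a finite union of affine opens, so $f(Z)$ is compact in the constructible topology. Let $Q$ lie in the closure of $f(Z)$. The sets $f(Z)\cap U_h$ with $h\notin Q$ are nonempty, compact in the constructible topology and stable under finite intersections. A point $P$ of their intersection satisfies $P\subset Q$.
\end{proof}

\subsection{Lifting points to valued fields}

\begin{prop}\label{prop: lifting}
Let $A$ be a subband of a ring $R$, and let $P\in\Null(A)$ be unsigned. Then there are a prime ideal of $R$ with residue field $K$, a valuation ring $W$ of $K$ that contains the image of $A$, and a valuation on $L=W/\fm_W$, such that $P$ is the null kernel of
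\[
 A\ \longrightarrow\ W\ \longrightarrow\ L\ \longrightarrow\ L/T.
\]
Here $T=1+\fm_L$ if $P$ is of field type, and $T=\cO_L^\times$ if $P$ is of Krasner type.
\end{prop}

\begin{proof}
Let $\phi:A\to F_P$ be the canonical morphism and $\lambda(a)=|\phi(a)|$. After localizing $A$ and $R$ at $A-P$, we may assume that $A^\times=\{a\mid\lambda(a)\neq0\}$. Let $R_0$ be the subring of $R$ that consists of the sums of elements $a\in A$ with $\lambda(a)\leq1$. Every $a$ with $\lambda(a)=1$ is a unit of $R_0$. We choose a prime ideal $\fq$ of $R_0$ that contains all $a\in A$ with $\lambda(a)<1$, as follows.

In Krasner type, the sums of such elements form an ideal of $R_0$. It is proper, since a relation $-1+\sum a_i=0$ with all $\lambda(a_i)<1$ would not map to a null sum. Let $\fq$ be any prime ideal containing it.

In field type, embed the residue idyll of $F_P$ into a field $\kappa$. Put $\psi(a)=\phi(a)\in\kappa$ if $\lambda(a)=1$, and $\psi(a)=0$ if $\lambda(a)<1$. Suppose that $\sum a_i=0$ in $R$ with all $\lambda(a_i)\leq1$. The terms of $\sum\phi(a_i)$ of absolute value $1$, if there are any, make up the initial form of this null sum. Hence $\sum\psi(a_i)=0$. Therefore $\psi$ extends to a ring homomorphism $R_0\to\kappa$, and we let $\fq$ be its kernel.

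Choose a prime ideal of $R$ that is disjoint from $R_0-\fq$, and let $K$ be its residue field. The image of $(R_0)_\fq$ is a local subring of $K$, so it is dominated by a valuation ring of $K$. Let $w$ be the corresponding valuation. For $a\in A$ and $u\in A^\times$, consideration of $a/u$ shows that
\begin{equation}\label{eq: w}
 \lambda(a)<\lambda(u)\ \Rightarrow\ w(a)<w(u),\qquad \lambda(a)=\lambda(u)\ \Rightarrow\ w(a)=w(u).
\end{equation}
Let $W=\{x\in K\mid w(x)\leq w(u)\text{ for some }u\in A^\times\}$. This is a valuation ring with maximal ideal $\{x\mid w(x)<w(u)\text{ for all }u\in A^\times\}$. By \eqref{eq: w}, $A^\times$ maps to $W^\times$ and $\fm_A$ maps to $\fm_W$. The valuation $w$ induces a valuation on $L$ with the same residue field.

Both $\phi$ and $A\to L/T$ send exactly the elements of $\fm_A$ to zero. By \eqref{eq: w}, they single out the same initial form in any sum of units. This proves the claim in Krasner type. In field type, it remains to consider sums $\sum a_i$ with all $\lambda(a_i)=1$. Under either morphism, such a sum becomes null if and only if its value in $R_0$ lies in $\fq$.
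\end{proof}

\begin{ex}
Taking $A=R$ and using \eqref{eq: order}, we see that the unsigned points of $\Null(R)$ form, as a set, two copies of the valuation spectrum $\Spv R$, one for each type.
\end{ex}

\subsection{Valuation bands}

\begin{df}
A \emph{valuation band} of an idyll $F$ is a subband $V$ that contains $a$ or $a^{-1}$ for every $a\in F^\times$, and for which $\fm_V$ is a $k$-ideal.
\end{df}

Examples are valuation rings of fields, and $\cO_\Lambda\subset\T_\Lambda$. For any valuation band, the group $\Lambda=F^\times/V^\times$ is totally ordered, and the projection $v:F\to\T_\Lambda$ satisfies $V=v^{-1}(\cO_\Lambda)$. The map $v$ is a morphism, because no sum $1+\sum a_i$ with all $a_i\in\fm_V$ is null.

The next result is the analogue of Chevalley's extension theorem for places.

\begin{thm}\label{thm: extension}
Let $A$ be a subband of a prime idyll $F$, and let $P\in\Null(A)$. Assume that $P$ is unsigned, or that $F$ is of type $\Sg_p$ with $p>0$. Then there are a valuation band $V\supset A$ of $F$ and a morphism $\phi':V\to H$ to a prime idyll, with kernel $\fm_V$, whose restriction to $A$ has null kernel $P$.
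\end{thm}

\begin{proof}
The existence of $\phi'$ implies that $\fm_V$ is a $k$-ideal, so this need not be checked separately. Let $\phi:A\to F_P$ be the canonical morphism.

\medskip\noindent
\emph{Case 1: $F$ is unsigned.} We may enlarge $F$, and intersect $V$ with the original idyll afterwards. By Proposition \ref{prop: amalgamation}, we may thus assume that $F=K/T$, where $K$ has an infinite residue field. Let $\tilde A\subset K$ be the preimage of $A$ and $\tilde P$ the pullback of $P$. Proposition \ref{prop: lifting} gives a valuation ring $W\supset\tilde A$ of $K$ and a morphism $W\to H$ to a prime idyll, with kernel $\fm_W$, whose null kernel on $\tilde A$ is $\tilde P$. For $t\in T$ we have $t-1\in\tilde P$, so $t$ maps to $1$ in $H$. Hence $W\to H$ factors through a multiplicative map $\phi'$ on $V=W/T$. It is a morphism by Lemma \ref{lemma: lifting sums}, and it has the required properties.

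\medskip\noindent
\emph{Case 2: $F$ is signed and $P$ is unsigned.} Since $1+e\in P$, the point $P$ is of Krasner type. If $a,b\in A$ and $|a|\leq|b|$, then $a+eb$ is null, so $\phi(a)\leq\phi(b)$. Thus $\phi$ factors through an order-preserving multiplicative map on the subband $|A|$ of $|F|=\T_\Lambda$. Such a map is a morphism. Apply Case 1 to it, and take the preimage in $F$ of the resulting valuation band.

\medskip\noindent
\emph{Case 3: $F$ is of type $\Sg_p$ with $p>0$, and $P$ is signed.} Then $P$ is of type $\Sg_p$ as well. After localizing, we may assume that $\phi$ has kernel $\fm_A$. Let $a\in A$ and $u\in A^\times$. If $|a|\geq|u|$, then $u+ea$ is null, so $\phi(a)\neq0$ and $a$ is a unit. If $|a|<|u|$, then $pu+a$ and $pu+\epsilon a$ are both null. Since $(p+1)\phi(u)$ is not null, this forces $|\phi(a)|<|\phi(u)|$. Hence $\phi$ restricts to an embedding of the idyll $A^\times\cup\{0\}$.

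Let $V=\{x\in F\mid |x|\leq|u|\text{ for some }u\in A^\times\}$, so that $\fm_A\subset\fm_V$. Let $\phi':V\to F$ be the identity on $V^\times$ and zero on $\fm_V$. It either deletes all terms of a sum or preserves its initial form, so it is a morphism. Its null kernel on $A$ is $P$.
\end{proof}

\subsection{Fibre products and constructible sets}

\begin{thm}\label{thm: chevalley}\
\begin{enumerate}
\item For all morphisms $X\to Z\leftarrow Y$, the map $(X\times_ZY)^\uns\to X^\uns\times_{Z^\uns}Y^\uns$ is surjective.
\item Let $C=B[x_1,\dotsc,x_m]\!\sslash\!\langle h_1,\dotsc,h_r\rangle$. Then the image of a constructible subset of $(\Spec C)^\uns$ in $(\Spec B)^\uns$ is constructible.
\end{enumerate}
\end{thm}

\begin{proof}
For (1), let $x$ and $y$ lie over $z$, and apply Proposition \ref{prop: amalgamation} to $F_x\leftarrow F_z\to F_y$. The resulting morphism $\Spec(K/T)\to X\times_ZY$ defines a point over $(x,y)$.

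For (2), we may assume that $r=0$, since $\Null(C)$ is constructible in $\Null(B[x])$. A constructible set involves finitely many elements of $B$. So it is pulled back, along some morphism $\Spec B\to\A^n=\Spec\Funpm[b_1,\dotsc,b_n]$, from a constructible set $E'\subset(\A^{n+m})^\uns$. By (1), it suffices to show that the image $E\subset(\A^n)^\uns$ of $E'$ is constructible. We may assume that all points of $E'$ have the same type, and we choose $T$ accordingly for each valued field.

Let $\rho$ send a valuation on $\Z[b]$, given by a ring homomorphism to a valued field $K$, to the null kernel of $\Funpm[b]\to K\to K/T$. By Proposition \ref{prop: lifting}, $\rho$ maps $\Spv\Z[b]$ onto the set of points of $\A^n$ of the chosen type. The valuation spectrum is compact in its constructible topology, whose clopen sets are defined by the quantifier-free formulas in the language of valued fields \cite[Prop.~2.2]{Hub}. By \eqref{eq: null in K/T}, $\rho$ is continuous for the constructible topologies, and $E'$ translates into a quantifier-free formula $\theta(b,x)$.

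We claim that a valuation lies in $\rho^{-1}(E)$ if and only if $\theta(b,x)$ has a solution $x$ in a valued field extension of $K$. A solution clearly gives a point of $E'$. Conversely, for a valuation in $\rho^{-1}(E)$, part (1) gives a point of $(\A^m_K)^\uns$ that lies over a point of $E'$ and over the point of $\Null(K)$ defined by $K\to K/T$. The free band algebra $K[x]$ is a subband of the polynomial ring. So by Proposition \ref{prop: lifting}, this point comes from a morphism $K[x]\to L\to L/T$ for a valued field $L$. By \eqref{eq: order}, $L$ is a valued field extension of $K$, and the image of $x$ is a solution. This proves the claim.

The theory of algebraically closed, nontrivially valued fields has quantifier elimination, by Robinson's theorem \cite{Rob}. Every valued field embeds into such a field, so $\rho^{-1}(E)$ is defined by a quantifier-free formula. Since $\rho$ is a continuous surjection of compact Hausdorff spaces, $E$ is clopen in the constructible topology.
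\end{proof}

\begin{ex}
The map in (1) is not injective: in $\A^2$ over $\Funpm$, the generic point and the generic point of the diagonal have the same projections. The proof of \cite[Thm.~3.15]{BJL} asserts that null spaces commute with fibre products, which is therefore not correct. The statement of that theorem is unaffected, since the gluing only uses localizations.

Surjectivity fails for signed points. Let $X=Y=Z=\G_m$, with coordinates $a$, $b$ and $t$, and with the maps $t=a^2$ and $t=-b^2$. Let $F$ be the tropical extension of $\Sg_0$ with unit group $\pm s^\Z$ and $|s|<1$. The points $a=s$ and $b=s$ have the same image in $Z^\nul$, because $s^2\mapsto-s^2$ is an automorphism of the subidyll generated by $s^2$. A point above both would be signed and satisfy $(a/b)^2=-1$, which is impossible.
\end{ex}

\section{Separated and proper morphisms}\label{sec: proper}

\subsection{Test diagrams}

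\begin{df}
A \emph{test diagram} for $f:X\to Y$ consists of a valuation band $V$ of an idyll $F$ and morphisms $\eta:\Spec F\to X$ and $\nu:\Spec V\to Y$ such that $\nu$ restricts to $f\circ\eta$. It is \emph{tropical} if $F=\T_\Lambda$ and $V=\cO_\Lambda$. A \emph{lift} is a morphism $g:\Spec V\to X$ that restricts to $\eta$ and satisfies $f\circ g=\nu$.
\end{df}

To study the lifts of a given diagram, we may replace $Y$ by an affine open that contains the image of $\nu$, and $X$ by its preimage.

A point $x\in X^\nul$ of Krasner type defines an absolute value $|\cdot|_x$ on $\Gamma U$ for every affine open $U$ with $x\in U^\nul$. If $|a|_x\leq1$ for all $a\in\Gamma U$, we call the point $\{a\in\Gamma U\mid|a|_x<1\}$ of $U\subset X$ a \emph{centre} of $x$.

\begin{lemma}\label{lemma: centres}
Consider a test diagram with $Y$ affine. Let $v:F\to\T_\Lambda$ be the morphism attached to $V$, and let $x$ be the point defined by $\Spec\T_\Lambda\to\Spec F\to X$. Then $g\mapsto g(\fm_V)$ is a bijection from the lifts to the centres of $x$.

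In particular, for any $Y$, every test diagram has as many lifts as the tropical test diagram obtained from it by composition with $v$.
\end{lemma}

\begin{proof}
A lift $g$ factors through any affine open $U$ that contains $g(\fm_V)$. It is given by a morphism $\Gamma U\to V$, which is determined by $\eta$ because $V\subset F$. So $g(\fm_V)$ is a centre, and it determines $g$. Conversely, suppose that $U$ exhibits a centre. Then $\eta$ factors through $U$, and $\Gamma U\to F$ takes values in the subband $V$. The resulting morphism $g$ satisfies $f\circ g=\nu$, since the two morphisms $\Gamma Y\to V$ agree in $F$.
\end{proof}

\begin{prop}\label{prop: specializations}
Assume that every tropical test diagram for $f:X\to Y$ has a lift. Let $x\in X^\nul$, and let $y$ be a specialization of $f(x)$. If $y$ is unsigned, or if $x$ is of type $\Sg_p$ with $p>0$, then $y=f(x')$ for a specialization $x'$ of $x$.
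\end{prop}

\begin{proof}
Choose an affine open $\Spec B$ of $Y$ with $y\in\Null(B)$. Then $f(x)\in\Null(B)$ is the null kernel of a morphism $B\to F_x$. Let $A$ be its image. Since $f(x)\subset y$, the point $y$ is the pullback of some $P\in\Null(A)$. Theorem \ref{thm: extension} gives a valuation band $V\supset A$ of $F_x$ and a point $Q\in\Null(V)$ over $P$. By Lemma \ref{lemma: centres}, the resulting test diagram has a lift $g$. We have $g(N_V)=x$ and $N_V\subset Q$, so $x'=g(Q)$ is as required.
\end{proof}

\subsection{Universally closed morphisms}

\begin{df}
A morphism $X\to Y$ is \emph{universally closed} if $(X\times_YY')^\uns\to(Y')^\uns$ is a closed map for every morphism $Y'\to Y$.
\end{df}

In the proofs below, $\xi$ denotes the generic point $N_{\cO_\Lambda}$ of $\Null(\cO_\Lambda)$. We write $\sigma$ for the point defined by the morphism $\cO_\Lambda\to\K$ that sends all elements less than $1$ to $0$.

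\begin{thm}\label{thm: closed}
For a quasi-compact morphism $f:X\to Y$, the following are equivalent:
\begin{enumerate}
\item $f$ is universally closed;
\item $(X\times_YY')^\nul\to(Y')^\nul$ is closed for every $\K$-scheme $Y'$ over $Y$;
\item every tropical test diagram for $f$ has a lift;
\item every test diagram for $f$ has a lift.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (3) and (4) are equivalent by Lemma \ref{lemma: centres}. Since $\K$-schemes have no signed points, (1) implies (2).

Assume (3). This condition and quasi-compactness are stable under base change, so for (1) it suffices to show that $X^\uns\to Y^\uns$ is closed. Let $Z\subset X^\uns$ be closed, and let $y\in Y^\uns$ lie in the closure of $f(Z)$. By Lemma \ref{lemma: closure} and Proposition \ref{prop: specializations}, $y=f(x')$ for a specialization $x'$ of a point of $Z$. The point $x'$ has the type of $y$, so it lies in $Z$.

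Assume (2), and consider a tropical test diagram. After base change, we may assume that $Y=\Spec\cO_\Lambda$ and that $\nu$ is the identity. The point $x\in X^\nul$ defined by $\eta$ lies over $\xi$. By (2), some point $x'$ in its closure lies over $\sigma$. Choose an affine open $\Spec C$ with $x'\in\Null(C)$. Then $\eta$ is given by an $\cO_\Lambda$-linear morphism $C\to\T_\Lambda$ whose null kernel $x$ is contained in $x'$. Suppose that some $c\in C$ maps to an element $\lambda>1$. Then $\lambda^{-1}c-1\in x\subset x'$, so $\lambda^{-1}c=1$ in $F_{x'}$. But $\lambda^{-1}=0$ in $F_{x'}$, since $x'$ lies over $\sigma$. This contradiction shows that $C$ maps into $\cO_\Lambda$, which gives a lift.
\end{proof}

\begin{ex}\label{ex: projective}
Every tropical test diagram for a closed immersion has exactly one lift, because $\cO_\Lambda$ is a subband of $\T_\Lambda$. The same holds for $\PP^n_Y\to Y$, as one sees by dividing the homogeneous coordinates by the largest of them. Hence it holds for all closed subschemes of $\PP^n_Y$, such as the Grassmannians, and these are universally closed over $Y$.
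\end{ex}

\subsection{Projective space and the signed points}

\begin{thm}\label{thm: projective}
Let $Y$ be a band scheme and $n\geq1$. The following are equivalent:
\begin{enumerate}
\item $(\PP^n_{Y'})^\nul\to(Y')^\nul$ is closed for every morphism $Y'\to Y$;
\item $Y^\nul$ has no point of type $\Sg_0$, and none of its signed points is a specialization of a point of field type.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (2). Since morphisms preserve types and specializations, every $Y'$ over $Y$ satisfies (2). Moreover, a specialization of a point of Krasner type is of Krasner type. So if a point of $(Y')^\nul$ specializes to a signed point, then it is of type $\Sg_p$ with $p>0$. Now (1) follows from Lemma \ref{lemma: closure}, Proposition \ref{prop: specializations} and Example \ref{ex: projective}.

Assume (1). For a unit $t$ on $Y'$, let $Z_t\subset\PP^n_{Y'}$ be the closed subscheme defined by $x_1^2-tx_0^2$ and $x_2,\dotsc,x_n$. Its image in $(Y')^\nul$ is closed. It consists of the points $y$ for which $t$ becomes a square in some prime idyll into which $F_y$ embeds.

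Take $Y'=Y$ and $t=-1$. The image contains no signed point, and by Proposition \ref{prop: amalgamation} it contains all points of field type. This proves the second half of (2).

Suppose that $y\in Y^\nul$ is of type $\Sg_0$, and let $\Lambda$ be the value group of $F=F_y$. Let $F''$ be the tropical extension of $\Sg_0$ with unit group $F^\times\times s^\Z$ and value group $\Lambda\times\Z$, ordered lexicographically with $\Lambda$ first. Let $F'$ be the subidyll generated by $F$ and $t=s^2$, and put $Y'=\Spec F'$. Let $\phi:F'\to F$ be the multiplicative map that fixes $F$ and sends $t$ to $-1$. The initial form of a nonzero null sum of $F'$ contains two opposite terms, and their images belong to the initial form of the image of the sum. So $\phi$ is a morphism. The image of $Z_t$ contains the generic point $N_{F'}$ of $\Null(F')$. It does not contain the null kernel of $\phi$, which is a signed point at which $t=-1$. This contradicts (1).
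\end{proof}

Thus (1) fails over $\Funpm$, $\Z$, $\R$ and $\Sg_0$, which all map to $\Sg_0$. It also fails over $\F_3$, which maps to $\Sg_3$.

\begin{cor}\label{cor: largest}
Let $X\mapsto\cV(X)\subset X^\nul$ be a subfunctor, with the subspace topology, that contains all points defined by morphisms from spectra of fields. If $\cV(\PP^1_\Funpm)\to\cV(\Spec\Funpm)$ is closed, then $\cV(X)\subset X^\uns$ for all $X$.
\end{cor}

\begin{proof}
The subscheme $Z_{-1}$ has a point with values in $\Q(i)$. So the image of the closed set $Z_{-1}^\nul\cap\cV(\PP^1_\Funpm)$ contains the generic point, and it is therefore all of $\cV(\Spec\Funpm)$. This image contains no signed point. The claim follows since $X\to\Spec\Funpm$ preserves types.
\end{proof}

\subsection{Separated morphisms}

Let $\Delta:X\to X\times_YX$ be the diagonal of $f:X\to Y$. As usual, $f$ is \emph{quasi-separated} if $\Delta$ is quasi-compact.

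\begin{thm}\label{thm: diagonal}
For a quasi-separated morphism $f$, the following are equivalent:
\begin{enumerate}
\item $\Delta(X^\nul)$ is closed in $(X\times_YX)^\nul$;
\item $\Delta(X^\uns)$ is closed in $(X\times_YX)^\uns$;
\item every tropical test diagram for $f$ has at most one lift;
\item every test diagram for $f$ has at most one lift.
\end{enumerate}
\end{thm}

\begin{proof}
Since $\Delta$ preserves types, (1) implies (2). Conditions (3) and (4) are equivalent by Lemma \ref{lemma: centres}.

Assume (2), and let $g_1$ and $g_2$ be lifts of a tropical test diagram. The morphism $(g_1,g_2)$ sends $\xi$ into $\Delta(X^\uns)$, and hence it does the same with $\sigma$. Thus $g_1(\sigma)=g_2(\sigma)$. So the two lifts send the closed point of $\Spec\cO_\Lambda$ to the same point of $X$, and they agree by Lemma \ref{lemma: centres}.

Assume (3). This says that every tropical test diagram for $\Delta$ has a lift. Let $z$ lie in the closure of $\Delta(X^\nul)$, and let $z'$ be its specialization defined by the unique morphism $F_z\to\K$. As $z'$ is unsigned, Lemma \ref{lemma: closure} and Proposition \ref{prop: specializations} show that $z'=\Delta(x')$ for some $x'$. Choose affine opens $U\subset X$ and $W\subset Y$ with $x'\in U^\nul$ and $f(U)\subset W$. The open set $(U\times_WU)^\nul$ contains $z'$, and hence $z$. It meets $\Delta(X^\nul)$ in the image of the closed immersion $U\to U\times_WU$, which is closed in it. Thus $z\in\Delta(X^\nul)$.
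\end{proof}

\begin{df}
A quasi-separated morphism is \emph{topologically separated} if it satisfies these conditions. A morphism $f:X\to Y$ is \emph{of finite type} if it is quasi-compact and $\Gamma U$ is a finitely generated $\Gamma W$-algebra for all affine opens $W\subset Y$ and $U\subset f^{-1}(W)$. It is \emph{proper} if it is of finite type, topologically separated and universally closed.
\end{df}

\begin{cor}\label{cor: proper}
A quasi-separated morphism of finite type is proper if and only if every tropical test diagram, or equivalently every test diagram, has exactly one lift.\qed
\end{cor}

We now compare this with the notion of \cite{BJL}, where $f$ is \emph{separated} if $\Delta$ is a closed immersion, i.e.\ affine and surjective on sections over affine opens. Let $U_1$ and $U_2$ range over the affine opens of $X$ that map into a common affine open $W$ of $Y$. Every affine open of $X\times_YX$ is principal in some $U_1\times_WU_2$. So $\Delta$ is affine if and only if all $U_1\cap U_2$ are affine. The morphism $f$ is separated if and only if, in addition,
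\begin{equation}\label{eq: generated}
 \Gamma(U_1\cap U_2)\text{ is generated as a monoid by the images of }\Gamma U_1\text{ and }\Gamma U_2.
\end{equation}

For a band $B$, let $B^\circ$ be the band with the same monoid and with null set $eB^+$. This construction is functorial and commutes with localization. So it yields a morphism $f^\circ:X^\circ\to Y^\circ$ with the same underlying map as $f$.

\begin{thm}\label{thm: separated}
A morphism $f$ is separated if and only if its diagonal is affine and $f^\circ$ is topologically separated.
\end{thm}

\begin{proof}
The conditions above do not involve null sets. So if $f$ is separated, then so is $f^\circ$, and its diagonal induces a closed embedding of null spaces.

For the converse, we have to verify \eqref{eq: generated}. Write $C=\Gamma(U_1\cap U_2)=\Gamma U_1[h^{-1}]$, and let $A\subset C$ be the submonoid generated by the two images. It suffices to show that $h^{-1}\in A$. If not, let $M$ be maximal among the submonoids of $C^\times$ that contain $A\cap C^\times$ but not $h^{-1}$. Suppose that neither $c$ nor $c^{-1}$ lies in $M$, for some $c\in C^\times$. Then $h^{-1}=mc^i=m'c^{-j}$ with $m,m'\in M$ and $i,j\geq1$. This gives $h^{-1}=h^{i+j-1}m^j(m')^i\in M$, which is absurd.

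So $\Lambda=C^\times/M^\times$ is totally ordered. The projection, extended by $0$ on $\fm_C$, is a morphism $v:C^\circ\to\T_\Lambda$ with $v(A)\subset\cO_\Lambda$ and $v(h)<1$. It defines morphisms $g_i:\Spec\cO_\Lambda\to U_i^\circ$, which lift the same test diagram for $f^\circ$. Since $v(h)<1$, the morphism $g_1$ sends the closed point to a point outside $U_2$. So $g_1\neq g_2$, which contradicts Theorem \ref{thm: diagonal}.
\end{proof}

\begin{ex}\label{ex: separated}
One cannot replace $f^\circ$ by $f$. Let $B$ be the subband of $\Q$ generated by $h=1/2$. Glue two copies of $\Spec B$ along $\Spec B[h^{-1}]$ to obtain $f:X\to\Spec B$. The diagonal is affine, but \eqref{eq: generated} fails. Since $h+h-1$ is null, every morphism from $B$ to an idyll inverts $h$. So $f$ and its diagonal induce homeomorphisms of null spaces after every base change, just as an isomorphism does.

Nor can an affine diagonal be weakened to quasi-separatedness. Let $B=B^\circ=\Funpm[a,b]\!\sslash\!\langle a^2-a,\,b^2-b\rangle$, and glue two copies of $\Spec B$ along $\Spec B[a^{-1}]\cup\Spec B[b^{-1}]$. This open has two closed points, so it is not affine, and the result is not separated over $\Funpm$. But it is topologically separated, because $a$ and $b$ can only take the values $0$ and $1$ in $\T_\Lambda$.
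\end{ex}

\subsection{Comparison with usual schemes and with the fine topology}

Let $X^+_\Z$ be the base extension of $X$ to a usual scheme \cite[Section 2.5]{BJL}. For a local ring $R$ we have $X^+_\Z(R)=X(R)$, since both sets are glued in the same way from the sets $\Hom(\Gamma U,R)$ for the affine opens $U$.

\begin{thm}\label{thm: schemes}
Let $f:X\to Y$ be quasi-separated and of finite type. If $f$ is proper, then so is $f^+_\Z$. The converse holds if $X$ is covered by spectra of subbands of rings.
\end{thm}

\begin{proof}
The morphism $f^+_\Z$ is quasi-separated and of finite type. By the usual valuative criterion \cite[Tag 0BX5]{Stacks}, it is proper if and only if every test diagram for $f$ in which $V$ is a valuation ring of a field has exactly one lift. So the first claim follows from Corollary \ref{cor: proper}.

For the converse, consider a tropical test diagram, and let $x$ be the point defined by $\eta$. We may assume that $Y$ is affine, since the hypothesis on $X$ passes to open subschemes. By Proposition \ref{prop: lifting}, $x$ is also defined by a morphism $\Spec(L/\cO_L^\times)\to\Spec L\to X$ for a valued field $L$. As $|\cdot|_x\leq1$ on $\Gamma Y$, we obtain a test diagram for $\cO_L\subset L$. It has exactly one lift, and by Lemma \ref{lemma: centres} so does the given diagram.
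\end{proof}

For instance, a toric band scheme over $\Funpm$ is proper if and only if its fan is complete.

Finally, let $\T=\R_{\geq0}$ be the tropical hyperfield with its usual topology. By \cite[Thm.~3.5]{BJL}, the fine topology on $X(\T)$ is the topology of pointwise convergence if $X$ is affine. It turns open immersions into open embeddings, and it commutes with finite products.

\begin{thm}\label{thm: fine}
Assume that $X$ is covered by finitely many affine opens $U_i$ whose bands are finitely presented over $\Funpm$. Then $X$ is proper over $\Funpm$ if and only if $X(\T)$ is compact and Hausdorff.
\end{thm}

\begin{proof}
The space $X$ is finite, so $X$ is quasi-separated. Generators of $\Gamma U_i$, which we call coordinates, identify $U_i(\T)$ with a closed subset of some $\R_{\geq0}^n$. Let $C_i\subset U_i(\T)$ be the compact set on which all coordinates are at most $1$.

Let $X$ be proper. Then $X(\T)=\bigcup C_i$ by Theorem \ref{thm: closed}, so this space is compact. The map $(X\times X)(\T)\to(X\times X)^\nul$ is continuous by \cite[Thm.~3.21]{BJL}. The preimage of the closed set $\Delta(X^\nul)$ is the diagonal of $X(\T)$, so $X(\T)$ is Hausdorff.

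Conversely, let $X(\T)$ be compact and Hausdorff, and let $\alpha\in X(\T)$. Write $\alpha^r$ for its image under the automorphism $a\mapsto a^r$ of $\T$, where $r\geq1$ is an integer. By compactness, there is a constant $c$ such that every point of $X(\T)$ has all coordinates less than $c$ in some $U_i$. One index $i$ works for infinitely many $\alpha^r$, and then $\alpha\in C_i$. So the point of $X^\nul$ defined by $\alpha$ has a centre. For each centre, $\alpha^r$ converges to a point of $X(\T)$ whose image in $X$ is this centre. As limits are unique, there is exactly one centre.

It remains to pass from $\T$ to $\T_\Lambda$. Each $U_i\cap U_j$ is a finite union of principal opens of $U_j$, on which the coordinates of $U_i$ are quotients of monomials in those of $U_j$. So finitely many comparisons between monomials, including the zero monomial, decide whether a tuple is a point of $U_j(\T_\Lambda)$ and what its centres are. A finite system of such strict and weak inequalities that has a solution in $\T_\Lambda$ has one in $\T$, by Fourier--Motzkin elimination applied to the nonzero coordinates. Hence every point of Krasner type has exactly one centre, and $X$ is proper by Lemma \ref{lemma: centres} and Corollary \ref{cor: proper}.
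\end{proof}

\end{document}
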